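\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcF}{\mathcal F}
\newcommand{\mcK}{\mathcal K}
\newcommand{\mcO}{\mathcal O}
\newcommand{\mbQ}{\mathbb Q}
\newcommand{\mbR}{\mathbb R}
\newcommand{\mbC}{\mathbb C}
\newcommand{\NE}{\overline{\operatorname{NE}}}
\newcommand{\hor}{\mathrm{hor}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ex}{Ex}
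\DeclareMathOperator{\Lie}{Lie}

\title[Foliated basepoint freeness via fiber powers]{A short proof of the basepoint free theorem for algebraically integrable foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chaudhuri--Das and Chen--Han--Liu--Xie: for an algebraically integrable F-dlt pair $(\mcF,B)$ on a $\mbQ$-factorial projective variety $X$ and an ample $\mbQ$-divisor $A$, nefness of $K_\mcF+A+B$ implies semiampleness. We apply the classical basepoint free theorem once, on a fiber power of $X$ over the space of leaves, and restrict to the diagonal. No cone theorem, minimal model program or canonical bundle formula is used. As an application, we recover the contraction theorem for F-dlt pairs.
\end{abstract}

\maketitle

\section{Introduction}

The minimal model program (MMP) for algebraically integrable foliations starts from the cone theorem of Ambro, Cascini, Shokurov and Spicer \cite[Theorem 3.9]{ACSS}. It says that the negative extremal rays of a foliated log canonical pair are spanned by rational curves tangent to the foliation. To contract these rays, one wants a foliated analogue of the Kawamata--Shokurov theorem. Cascini and Spicer proposed such an analogue, whose $\mbQ$-factorial case reads as follows.

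\begin{conjecture}[{\cite[Conjecture 4.1]{CSa}}]\label{conj}
Let $(X,B)$ be a $\mbQ$-factorial projective klt pair, and let $\mcF$ be an algebraically integrable foliation on $X$ for which $(\mcF,B)$ is F-dlt. Then every nef divisor of the form $K_\mcF+A+B$, with $A$ an ample $\mbQ$-divisor, is semiample.
\end{conjecture}

This was proved independently by Chaudhuri and Das \cite[Theorem 1.2]{CD} and by Chen, Han, Liu and Xie \cite[Theorem B(2)]{CHLX}. Both proofs extend adjunction and the cone theorem to generalized foliated pairs, run MMPs, and use a foliated canonical bundle formula. Liu, Meng and Xie \cite[Theorem 1.6]{LMX} then treated log canonical foliations on klt varieties, again through the MMP; see also \cite{CHL} for adjoint foliated structures.

The quickest argument we can assemble from this literature follows \cite[Proposition 2.3]{CSa}. By \cite{CHLX}, the foliation is induced by an equidimensional morphism with the Property $(*)$ of \cite{ACSS}. By the foliated cone theorem, this morphism contracts the negative extremal rays. These rays are therefore negative for a klt pair on $X$, and the classical theorem applies. The difficulty lies in the two inputs. The first is proved by running a foliated MMP, and the second by an induction combining foliated bend and break, adjunction and the MMP. Here we replace the first by a local computation and dispense with the second.

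\begin{theorem}[=Theorem \ref{main}]\label{intro}
Let $X$ be a $\mbQ$-factorial normal projective variety, $(\mcF,B)$ an F-dlt pair on $X$ with $\mcF$ algebraically integrable, and $A$ an ample $\mbQ$-divisor. Assume that $L:=K_\mcF+A+B$ is nef. Then $L$ is semiample. If moreover $L$ is Cartier, then $|mL|$ is basepoint free for all $m\gg0$.
\end{theorem}

As in \cite{CHLX}, we need not assume that $(X,B)$ is klt. The last assertion is also known, by \cite{LMX}. Beyond textbook facts on toric varieties, our only input is the Kawamata--Shokurov theorem, whose $\mbQ$-factorial case is the case $\mcF=T_X$ of the statement itself.

The idea is easiest to see when $B=0$ and $\mcF$ is induced by a smooth fibration $f:X\to Y$ of smooth varieties, so that $K_\mcF=K_{X/Y}$. Let $Z=X\times_Y\dots\times_YX$, with projections $q_1,\dots,q_s$. Then
\[
\sum_{i=1}^s q_i^*L\ \sim_\mbQ\ K_Z+\sum_{i=1}^s q_i^*\Big(A-\frac1s f^*K_Y\Big).
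\]
The ample divisor occurs $s$ times and $K_Y$ only once, so the last sum is ample for large $s$. Hence the left side is semiample, and so is its restriction $sL$ to the diagonal. In general, we must show that $\mcF$ is induced by a morphism (Proposition \ref{morphism}) and find a klt boundary on $Z$ (Proposition \ref{klt}). For the latter we use the toroidal model which is part of the definition of F-dlt.

Both steps have antecedents. The fiber product trick is due to Viehweg \cite{Vie}; Fujino \cite{Fuj} uses it on weakly semistable models. High fiber powers are used to absorb the canonical class of the base by Caporaso--Harris--Mazur \cite{CHM} and Abramovich \cite{Abr}. Lemma \ref{power} is a case of base change for log smooth morphisms (see \cite{Kat}, \cite{AK}), and we include a proof. The conclusion of Proposition \ref{morphism} is due to \cite{CHLX}. Our proof of it estimates discrepancies on the family of leaves, an approach taken by Araujo--Druel \cite[Section 3]{AD}, Druel \cite[Section 6]{Dru} and Cascini--Spicer \cite[Section 5]{CSb}. To our knowledge, the reduction of the foliated theorem to the classical one on a fiber power is new.

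The same reduction also gives the following known result, without the foliated cone theorem.

\begin{theorem}[=Corollary \ref{cont}]
For $(\mcF,B)$ and $X$ as in Theorem \ref{intro}, every $(K_\mcF+B)$-negative extremal ray of $\NE(X)$ is spanned by a rational curve and admits a contraction.
\end{theorem}

\section{Preliminaries}

We work over $\mbC$. Varieties are irreducible, and divisors have rational coefficients. For singularities of pairs we follow \cite{KM}. Boundaries are effective, except when we write \emph{sub-klt}.

\begin{definition}[Algebraically integrable foliations]
Let $f:X\dashrightarrow Y$ be a dominant rational map of normal projective varieties. The \emph{foliation induced by $f$} is the sheaf $\mcF\subseteq T_X$ of vector fields annihilating $\mbC(Y)$, and foliations of this form are called \emph{algebraically integrable}. The sheaf $\mcF$ has rank $r=\dim X-\dim Y$. It is saturated, hence a subbundle in codimension one. If $\theta$ is a rational $r$-form with $\theta|_\mcF\neq0$, the divisor of $\theta|_\mcF$, as a rational section of $\det\mcF^*$, is a \emph{canonical divisor} $K_\mcF$.

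Let $D$ be a prime divisor, with equation $t$ at its generic point. We call $D$ \emph{invariant} if $\partial t/t$ is regular there for all local sections $\partial$ of $\mcF$. Put $\epsilon(D)=0$ in this case and $\epsilon(D)=1$ otherwise. We call $D$ \emph{horizontal} if it dominates $Y$, and \emph{vertical} otherwise.
\end{definition}

The invariant divisors are exactly the vertical ones. Indeed, if $D$ is vertical, some $\varphi\in\mbC(Y)^*$ has nonzero order along $D$, and $\partial\varphi=0$ forces $\partial t/t$ to be regular. If $D$ is horizontal, it is transverse to the fiber at its general point, by generic smoothness.

\begin{definition}[Toroidal pairs and morphisms; see {\cite[Definition 2.1]{ACSS}}]
A pair $(W,\Sigma_W)$, with $\Sigma_W$ reduced, is \emph{toroidal} if at each closed point it is formally isomorphic to a toric variety with its full toric boundary, called a \emph{local model}. A dominant morphism $g:(W,\Sigma_W)\to(Y,\Sigma_Y)$ of such pairs is \emph{toroidal} if at each closed point it is given by a toric morphism of local models. We write $\Sigma_W^\hor$ for the horizontal part of $\Sigma_W$.
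\end{definition}

We use the following standard facts; see \cite[Proposition 11.4.24]{CLS} and \cite[Section 3.1]{Oda}. A toroidal pair $(W,\Sigma_W)$ is log canonical, and $W\setminus\Sigma_W$ is smooth. The sheaf $T_W(-\log\Sigma_W)$ of vector fields tangent to $\Sigma_W$ is locally free, with determinant $\mcO_W(-K_W-\Sigma_W)$. On a local model with torus $T$, it is the trivial bundle with fiber $\Lie T$.

A toroidal morphism $g$ is dominant, so its local models are surjective on the tori. Hence
\begin{equation}\label{dg}
dg:T_W(-\log\Sigma_W)\longrightarrow g^*T_Y(-\log\Sigma_Y)
\end{equation}
is surjective. In particular, a component of $\Sigma_W$ which is not mapped into $\Sigma_Y$ is horizontal. Since a toric morphism maps the torus into the torus, we get an equality of sets
\begin{equation}\label{support}
\Sigma_W=\Sigma_W^\hor\cup g^{-1}(\Sigma_Y).
\end{equation}

\begin{definition}[F-dlt pairs; see {\cite[Definition 4.2]{CD}}]\label{dlt}
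Let $\mcF$ be an algebraically integrable foliation on $X$, and let $B\geq0$ be such that $K_\mcF+B$ is $\mbQ$-Cartier. For a birational morphism $\pi:W\to X$ from a normal projective variety, let $\mcF_W$ be the induced foliation and write
\[
K_{\mcF_W}+B_W=\pi^*(K_\mcF+B),
\]
where both canonical divisors are defined by the same form $\theta$. The divisor $B_W$ does not depend on $\theta$. The pair $(\mcF,B)$ is \emph{log canonical} if $\mult_EB_W\leq\epsilon(E)$ for all $\pi$ and all prime divisors $E\subseteq W$.

A log canonical pair is \emph{F-dlt} if there are such a morphism $\pi$ and an equidimensional toroidal morphism $g:(W,\Sigma_W)\to(Y,\Sigma_Y)$, onto a log smooth projective pair, such that
\begin{enumerate}
\item $g$ induces $\mcF_W$, and $\Supp\pi_*^{-1}B\cup\Ex\pi\subseteq\Sigma_W$; and
\item $\mult_EB_W<\epsilon(E)$ for every $\pi$-exceptional prime divisor $E$.
\end{enumerate}
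\end{definition}

\begin{definition}[Fiber powers]
Let $f:X\to Y$ be a surjective morphism of normal projective varieties and let $s\geq1$. By generic smoothness, the $s$-fold product $X\times_Y\dots\times_YX$ is smooth at the generic point of the diagonal. So exactly one irreducible component contains the diagonal, and we denote its normalization by $X^{[s]}$.

It is a projective variety of dimension $\dim Y+s(\dim X-\dim Y)$, and the projections $q_i:X^{[s]}\to X$ define a finite morphism to $X^s$. The diagonal lifts to $X^{[s]}$ generically, hence everywhere, because $X$ is normal and normalization is finite. This gives a morphism $\iota:X\to X^{[s]}$ with $q_i\circ\iota=\mathrm{id}_X$ for all $i$.
\end{definition}

Finally, we state the classical theorem in the form we need.

\begin{theorem}[Kawamata--Shokurov; {\cite[Theorem 3.3]{KM}}]\label{KS}
Let $(Z,\Delta)$ be a projective klt pair and $N$ a nef Cartier divisor such that $N-(K_Z+\Delta)$ is ample. Then $|mN|$ is basepoint free for all $m\gg0$.
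\end{theorem}

\section{Properties of F-dlt pairs}

For the rest of the article, $X$ is a $\mbQ$-factorial normal projective variety and $(\mcF,B)$ is an F-dlt pair on $X$, with $\mcF$ algebraically integrable of rank $r$. We fix $\pi:W\to X$ and $g:(W,\Sigma_W)\to(Y,\Sigma_Y)$ as in Definition \ref{dlt}.

\subsection{The inducing morphism}

\begin{proposition}\label{morphism}
The map $f:=g\circ\pi^{-1}:X\dashrightarrow Y$ is a morphism, and its fibers have dimension $r$.
\end{proposition}

\begin{proof}
The second assertion follows from the first, as the fibers of $f$ are then the images of those of $g$.

Let $\Gamma$ be the normalization of the graph of $f$, with projections $\alpha:\Gamma\to X$ and $\beta:\Gamma\to Y$. Note that $(\pi,g)$ factors through a birational morphism $W\to\Gamma$. Let $H$ be a general very ample divisor on $Y$ and put $M:=\alpha_*\beta^*H$. Since $X$ is $\mbQ$-factorial and $\beta^*H$ has no $\alpha$-exceptional component, we can write
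\[
\alpha^*M=\beta^*H+G,
\]
with $G\geq0$ exceptional over $X$. If $G=0$, every curve contracted by $\alpha$ is also contracted by $\beta$. There is no such curve, as $\Gamma\to X\times Y$ is finite. So $\alpha$ is finite and birational, hence an isomorphism, and we are done.

Suppose that $G\neq0$, and let $E\subseteq W$ be the strict transform of a component of $G$. Then $E$ is $\pi$-exceptional, $\mult_E\pi^*M>0$, and $(\pi,g)|_E$ is generically finite onto its image. We will show that $\mult_EB_W\geq\epsilon(E)$, contradicting Definition \ref{dlt}(2).

Let $w\in E$ be a general point and $x=\pi(w)$. Near $w$, both $W$ and $E$ are smooth, $\mcF_W$ is a subbundle, $E$ is the only component of $\pi^*M$, and $(\pi,g)|_E$ has injective differential. Let $F\subseteq T_wW$ be the fiber of $\mcF_W$ at $w$. The subspace
\[
\Lambda:=F\cap T_wE
\]
has dimension $r-\epsilon(E)$. It is killed by $dg$, so $d\pi$ maps it injectively into the Zariski tangent space $T_xX$. Hence there are $x_1,\dots,x_{r-\epsilon(E)}\in\mcO_{X,x}$ whose differentials restrict to a basis of $\Lambda^*$. Let $u\in\mcO_{X,x}$ be an equation of a positive Cartier multiple of $M$, and set
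\[
\theta:=
\begin{cases}
dx_1\wedge\dots\wedge dx_r & \text{if }\epsilon(E)=0,\\[3pt]
dx_1\wedge\dots\wedge dx_{r-1}\wedge\dfrac{du}{u} & \text{if }\epsilon(E)=1.
\end{cases}
\]

In the first case $F=\Lambda$, so $\theta|_{\mcF_W}$ is regular and nonzero at $w$. In the second case, let $t$ be an equation of $E$ at $w$. Then $\pi^*u$ is a unit times $t^a$ with $a>0$. So $t\theta$ is regular at $w$, with value $a\,dx_1\wedge\dots\wedge dx_{r-1}\wedge dt$. This value is nonzero on $F$, because $\Lambda$ is the kernel of the nonzero form $dt|_F$. In both cases, therefore, we may use $\theta$ to define $K_\mcF$ and $K_{\mcF_W}$, and then
\[
\mult_EK_{\mcF_W}=-\epsilon(E).
\]

On the other hand, the components of $M$ are vertical, hence invariant. So the restriction of $du/u$ to $\mcF$ has no pole along any prime divisor of $X$ through $x$. The same holds for the $dx_j$, and thus $K_\mcF+B\geq0$ near $x$. It follows that
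\[
\mult_EB_W=\mult_E\pi^*(K_\mcF+B)-\mult_EK_{\mcF_W}\geq\epsilon(E).\qedhere
\]
\end{proof}

\subsection{Fiber powers of the toroidal model}

\begin{lemma}\label{power}
Let $V=W^{[s]}$, with projections $p_i:V\to W$ and $h_V:V\to Y$. Let $\Sigma_V:=\bigcup_ip_i^{-1}(\Sigma_W)$, with its reduced structure. Then $(V,\Sigma_V)$ is toroidal, $K_{\mcF_W}+\Sigma_W^\hor$ is Cartier, and
\[
K_V+\Sigma_V\sim\sum_{i=1}^sp_i^*\big(K_{\mcF_W}+\Sigma_W^\hor\big)+h_V^*(K_Y+\Sigma_Y).
\]
\end{lemma}

\begin{proof}
The kernel $\mcK$ of the surjection \eqref{dg} is locally free, and it consists of the sections of $\mcF_W$ tangent to $\Sigma_W$. At the generic point of a component $D$ of $\Sigma_W$, the quotient $\mcF_W/\mcK$ is the image of $\mcF_W$ in the normal bundle of $D$, so it has length $\epsilon(D)$. Hence
\begin{equation}\label{det}
\det\mcK\cong\mcO_W(-K_{\mcF_W}-\Sigma_W^\hor).
\end{equation}

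Let $v\in V$ be a closed point and $y=h_V(v)$. Choose local models $W_i\to Y_0$ of $g$ at the points $p_i(v)$, with tori $T_i\to T_0$. We may use the same chart at $y$ for all $i$. Indeed, since $(Y,\Sigma_Y)$ is log smooth, we can take $Y_0=\mathbb A^k\times\mathbb G_m^{\dim Y-k}$. After renumbering the coordinates, two charts $\operatorname{Spec}\widehat\mcO_{Y,y}\to Y_0$ differ by multiplication by an element of $T_0(\widehat\mcO_{Y,y})$. This element lifts to $T_i(\widehat\mcO_{Y,y})$, as $T_i\to T_0$ is smooth and surjective. Multiplication by the lift identifies the pullbacks of $W_i$ along the two charts, together with their boundaries.

The locus in $W_1\times_{Y_0}\dots\times_{Y_0}W_s$ where no coordinate lies in the boundary is the group
\[
T:=T_1\times_{T_0}\dots\times_{T_0}T_s.
\]
Being a closed subgroup of a torus, $T$ is a finite disjoint union of cosets of a torus. So the normalization of its closure is a disjoint union of toric varieties, whose boundary is the complement of $T$. Normalization commutes with completion, and $\Sigma_V\neq V$. Therefore one of these toric varieties is a local model of $(V,\Sigma_V)$ at $v$.

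Now $\Lie T$ is the fiber product of the $\Lie T_i$ over $\Lie T_0$. Thus the maps $dp_i$ identify $T_V(-\log\Sigma_V)$ with the fiber product of the bundles $p_i^*T_W(-\log\Sigma_W)$ over $h_V^*T_Y(-\log\Sigma_Y)$. This gives an exact sequence
\[
0\to\bigoplus_{i=1}^sp_i^*\mcK\to T_V(-\log\Sigma_V)\to h_V^*T_Y(-\log\Sigma_Y)\to0.
\]
We conclude by taking determinants and using \eqref{det}.
\end{proof}

\section{Basepoint free theorem}

\subsection{Reduction to a klt pair}
By Proposition \ref{morphism}, we can form the fiber powers of $X$ itself over $Y$. The next statement requires no nefness.

\begin{proposition}\label{klt}
Let $A$ be an ample $\mbQ$-divisor on $X$. For every $s\gg0$, the variety $Z=X^{[s]}$ carries a klt pair $(Z,\Delta)$ and an ample $\mbQ$-divisor $A_Z$ such that
\[
\sum_{i=1}^sq_i^*(K_\mcF+A+B)\sim_\mbQ K_Z+\Delta+A_Z.
\]
\end{proposition}

\begin{proof}
Replacing $B$ by $(1-c)B$ and $A$ by $A+cB$, for a small rational $c>0$, keeps $A$ ample and preserves the conditions of Definition \ref{dlt}. So we may assume $\lfloor B\rfloor=0$.

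Let $s$ be so large that $A-\frac1sf^*(K_Y+\Sigma_Y)$ is ample, and let $h:Z\to Y$ be the structure morphism. Choose a rational $\delta>0$ so small that
\[
A':=A-\tfrac1sf^*\big(K_Y+(1-\delta)\Sigma_Y\big)
\]
is ample and
\[
\Delta:=\sum_iq_i^*B+(h^*\Sigma_Y)_\red-\delta h^*\Sigma_Y
\]
is effective. Then $A_Z:=\sum_iq_i^*A'$ is ample, because $Z\to X^s$ is finite. It remains to show that $(Z,\Delta)$ is klt and that $K_Z+\Delta\sim_\mbQ P$, where
\[
P:=\sum_iq_i^*(K_\mcF+B)+h^*\big(K_Y+(1-\delta)\Sigma_Y\big).
\]
We use the notation of Lemma \ref{power}. The morphism $\pi$ induces a birational morphism $\rho:V\to Z$ with $q_i\circ\rho=\pi\circ p_i$.

\medskip
\noindent\textbf{Step 1: A sub-klt pair on $V$.} The divisor
\[
C:=\Sigma_W^\hor-B_W=(K_{\mcF_W}+\Sigma_W^\hor)-\pi^*(K_\mcF+B)
\]
is $\mbQ$-Cartier and supported in $\Sigma_W$. Its coefficient along a component $D$ of $\Sigma_W$ is $\epsilon(D)-\mult_DB_W\geq0$. For horizontal $D$ this coefficient is positive, by Definition \ref{dlt}(2) if $D$ is exceptional and by $\lfloor B\rfloor=0$ otherwise. In view of \eqref{support}, the $\mbQ$-Cartier divisor
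\[
\Theta:=\sum_ip_i^*C+\delta h_V^*\Sigma_Y
\]
is effective with support exactly $\Sigma_V$. Since $(V,\Sigma_V)$ is log canonical and $V\setminus\Sigma_V$ is smooth, $(V,\Sigma_V-\Theta)$ is sub-klt. Moreover, Lemma \ref{power} gives
\begin{equation}\label{crepant}
K_V+\Sigma_V-\Theta\sim_\mbQ\rho^*P.
\end{equation}

\medskip
\noindent\textbf{Step 2: We have $\rho_*(\Sigma_V-\Theta)=\Delta$.} By Proposition \ref{morphism}, the fibers of $q_i$ have dimension at most $(s-1)r=\dim Z-\dim X$. So taking preimages under $q_i$ does not decrease codimension. Let $U\subseteq X$ be the largest open set over which $\pi$ is an isomorphism. Then $\rho$ is an isomorphism over $\bigcap_iq_i^{-1}(U)$, whose complement has codimension at least two. Putting $S:=\pi_*\Sigma_W^\hor$ and computing on this open set, we find
\[
\rho_*\Theta=\sum_iq_i^*(S-B)+\delta h^*\Sigma_Y,
\qquad
\rho_*\Sigma_V=\Big(\sum_iq_i^*S+h^*\Sigma_Y\Big)_\red.
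\]

It now suffices to see that $\sum_iq_i^*S$ is horizontal and reduced. By the same dimension count, each component of $q_i^*S$ dominates a component of $S$, and so is horizontal. Reducedness can therefore be checked over a general point $y\in Y$. Near $y$, the morphism $f$ is flat with normal fibers, so the fiber product is already normal, and $Z_y$ is a union of connected components of $(X_y)^s$. There the divisors $q_i^*S$ are the pullbacks of the reduced divisor $S|_{X_y}$ from distinct factors, so their sum is reduced.

\medskip
Pushing \eqref{crepant} forward, we obtain $K_Z+\Delta\sim_\mbQ P$ and
\[
K_V+\Sigma_V-\Theta=\rho^*(K_Z+\Delta).
\]
Thus $(Z,\Delta)$ is klt by Step 1.
\end{proof}

\subsection{Semiampleness for F-dlt pairs}

\begin{theorem}\label{main}
Let $X$ be a $\mbQ$-factorial normal projective variety, $(\mcF,B)$ an F-dlt pair on $X$ with $\mcF$ algebraically integrable, and $A$ an ample $\mbQ$-divisor. Assume that $L:=K_\mcF+A+B$ is nef. Then $L$ is semiample. If moreover $L$ is Cartier, then $|mL|$ is basepoint free for all $m\gg0$.
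\end{theorem}

\begin{proof}
Take $s$, $(Z,\Delta)$ and $A_Z$ as in Proposition \ref{klt}, and an integer $a\geq1$ such that $aL$ is Cartier. The divisor $L_Z:=\sum_iq_i^*L$ is nef, and
\[
aL_Z-(K_Z+\Delta)\sim_\mbQ(a-1)L_Z+A_Z
\]
is ample. By Theorem \ref{KS}, $|maL_Z|$ is basepoint free for $m\gg0$. Pulling back by the diagonal $\iota:X\to Z$, we see that $|smaL|$ is basepoint free for $m\gg0$. Hence $L$ is semiample.

If $L$ is Cartier, take $a=1$ and apply this to both $s$ and $s+1$. Every sufficiently large integer has the form $sm+(s+1)m'$ with $m$ and $m'$ large, which gives the last assertion.
\end{proof}

\begin{remark}
Proposition \ref{morphism} fails for log canonical pairs, as a pencil of lines in $\mathbb P^2$ shows, and its proof uses $\mbQ$-factoriality. The argument therefore does not recover the more general theorem of \cite{LMX}.
\end{remark}

\section{Applications}

Proposition \ref{klt} also lets us transfer the classical cone theorem \cite[Theorem 3.7]{KM}. We need the following part of it: if $(Z,\Delta)$ is a projective klt pair and $A_Z$ is an ample $\mbQ$-divisor, then $\NE(Z)$ is generated by $\NE(Z)_{K_Z+\Delta+A_Z\geq0}$ and finitely many classes of rational curves.

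\begin{corollary}[Contraction theorem]\label{cont}
Let $(\mcF,B)$ and $X$ be as in Theorem \ref{main}, and let $R$ be a $(K_\mcF+B)$-negative extremal ray of $\NE(X)$. Then $R$ is spanned by a rational curve. Moreover, there is a morphism with connected fibers from $X$ onto a normal projective variety which contracts exactly the curves with class in $R$.
\end{corollary}

\begin{proof}
Choose an ample $\mbQ$-divisor $A$ such that $D:=K_\mcF+A+B$ is negative on $R$, and apply Proposition \ref{klt}. The map $\sigma:=\sum_iq_{i*}$ sends $\NE(Z)$ onto $\NE(X)$, because $\sigma\circ\iota_*$ is multiplication by $s$. It also satisfies $D\cdot\sigma(z)=(K_Z+\Delta+A_Z)\cdot z$. So the cone theorem on $Z$ gives finitely many rational curves $\xi_j\subseteq X$ with
\[
\NE(X)=\NE(X)_{D\geq0}+\sum_j\mbR_{\geq0}[\xi_j].
\]
Being extremal, $R$ is one of the rays $\mbR_{\geq0}[\xi_j]$.

The summands other than $R$ generate a closed cone which meets the line $\mbR R$ only at the origin. Hence the image of $\NE(X)$ in $N_1(X)/\mbR R$ is closed. It contains no line, again by extremality, so some rational linear form is positive on its nonzero elements. This form is a nef $\mbQ$-divisor class $N$ with $N^\perp\cap\NE(X)=R$. By Kleiman's criterion, $mN-(K_\mcF+B)$ is ample for $m\gg0$. Thus $N$ is semiample by Theorem \ref{main}, and it defines the required morphism.
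\end{proof}

\end{document}
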